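# The Γ-closure of non-local p-energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides and Dal Maso studied Γ-limits of the p-Dirichlet energy plus a double integral of bounded mass. They proved that the limits are of the same type when p = 2, and that this can fail when p ≠ 2. We describe the limits for every p ∈ (1,∞), under a weaker mass bound. For p ≤ d they are exactly the relaxed traces of Beurling–Deny forms with hidden variables, and they are characterized by one contraction inequality. For p = 2 or p > d we find all limits under the original mass bound, with the sharp constant. For p ≠ 2, p ≤ d, we construct a limit that is not a multiple integral of any order, and whose non-local part is not comparable to any non-negative double integral.

## 1. Results

Let Ω ⊂ ℝ^d be a non-empty bounded open set, 1 < p < ∞ and M > 0. Write $W=W^{1,p}_0(\Omega)$ and $C_c^\infty=C_c^\infty(\Omega)$, and extend functions by zero. For $0\le a\in L^1(\Omega\times\Omega)$ put
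$$D(u)=\int_\Omega|\nabla u|^p,\qquad J_a(u)=\iint|u(x)-u(y)|^pa(x,y)\,dx\,dy,\qquad F_a=D+J_a .$$
Unless stated otherwise, Γ-limits refer to the weak topology of W.

### Previous results

For sequences with $\|a_k\|_{L^1}\le M$, Braides and Dal Maso [1] proved the following.

* If p = 2, every Γ-limit of $F_{a_k}$ has the form
$$F(u)=D(u)+\int_{\Omega\times\Omega}|\tilde u(x)-\tilde u(y)|^p\,d\mu+\int_\Omega|\tilde u|^p\,d\nu, \tag{1.1}$$
where $\tilde u$ is the quasi-continuous representative. The measures are unique if μ is symmetric and does not charge the diagonal. Their proof gives $\mu(\Omega\times\Omega)\le 2dM$ and $\nu(\Omega)\le M$.
* If p ≤ d and p ≠ 2, the Γ-limit $D(u)+\min_s\int_\Omega|u-s|^p$ is not of the form $D(u)+\iint f(u(x),u(y))\,d\mu+\int g(u)\,d\nu$ with f, g continuous and μ, ν finite.

Positive results for general p under further assumptions on the kernels are in [2, 3]. Other non-representability examples are in [4, 5] and [6, §9]. Closure theorems for quadratic forms are due to Mosco [7] and to Camar-Eddine and Seppecher [8]. To my knowledge, no description of the general limit was known for p ≠ 2, p ≤ d.

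### New results

We use the hypothesis
$$\limsup_{k\to\infty}\,[a_k]_\delta\le M\quad\text{for all }\delta>0,\qquad\text{where }[a]_\delta:=\iint\min\{1,\delta^{-p}|x-y|^p\}\,a\,dx\,dy. \tag{H}$$
It is implied by $\|a_k\|_{L^1}\le M$. The symbol ‖·‖ denotes the $\ell^p$ norm. For a functional G and $U=(u_1,\dots,u_n)$ we write $G(U)=\sum_lG(u_l)$.

**Hidden variables.** Let $K=\{z\in\ell^p:|z_i|\le2^{-i}\text{ for all }i\ge1\}$ and $X=\overline\Omega\times K$. Let 𝔹 be the closed unit ball of $\ell^p$ with the weak topology. These spaces are compact and metrizable. A *cylinder function* is a smooth function f(x,z) of $x\in\mathbb R^d$ and finitely many real variables $z_i$. A *hidden Beurling–Deny form of mass at most M* is a functional on cylinder functions of the form
$$\mathcal E(f)=\int_{X\times X}|f(x,z)-f(y,z')|^p\,d\mu+\int_{X\times\mathbb B}|\nabla_zf(x,z)\cdot\xi|^p\,d\sigma .$$
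Here μ and σ are positive Borel measures, σ is finite, $\int\|z-z'\|^pd\mu<\infty$, and $\mu(\{x\ne y\})\le M$. Its *trace* is
$$\operatorname{Tr}\mathcal E(u)=\inf\{\mathcal E(f):f(\cdot,0)=u\},\qquad u\in C_c^\infty .$$

**Contractions.** Let α > 0 and β ≥ 0. A smooth Lipschitz map $T:\mathbb R^d\times\mathbb R^n\to\mathbb R^m$ is *(α,β)-admissible* if T(·,0) has compact support in Ω and
$$\|T(x,z)-T(y,z')\|^p\le\alpha\|z-z'\|^p+\beta\,1_{x\ne y}\qquad\text{for all }x,y,z,z'.$$
We say that G satisfies (C) if, for all n, m, α, β, all such T, and all $U\in W^n$,
$$G\big(T(\cdot,U)\big)\le\alpha\,G(U)+\beta M. \tag{C}$$

**Theorem 1.** *Let 1 < p ≤ d and F : W → [0,∞]. The following are equivalent.*

*(i) F is the Γ-limit of a sequence $F_{a_k}$ satisfying (H).*

*(ii) F is the weakly lower semicontinuous envelope of $D+\operatorname{Tr}\mathcal E$ (set to +∞ outside $C_c^\infty$), for a hidden Beurling–Deny form 𝓔 of mass at most M.*

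*(iii) F = D + G, where G : W → [0,∞] is strongly lower semicontinuous, G(0) = 0, and G satisfies (C).*

*Moreover, 𝓔 can be chosen so that $F=D+\operatorname{Tr}\mathcal E$ on $C_c^\infty$.*

**Theorem 2.** *Let p = 2 or p > d. The following are equivalent.*

*(a) F is the Γ-limit of a sequence $F_{a_k}$ with $\|a_k\|_{L^1}\le M$.*

*(b) F is the Γ-limit of a sequence $F_{a_k}$ satisfying (H).*

*(c) F is given on W by (1.1), where μ, ν ≥ 0, μ is symmetric and does not charge the diagonal, μ(A×Ω) = ν(A) = 0 for Borel sets A of zero p-capacity, and*
$$\mu(\Omega\times\Omega)+\nu(\Omega)\le M .$$

An *n-point functional* on $C_c^\infty$ is a finite sum of absolutely convergent integrals
$$\int_{\overline\Omega^{\,n}}f\big((x_j,u(x_j),\nabla u(x_j))_{j=1}^n\big)\,d\mu ,$$
with f Borel and μ an arbitrary positive Borel measure. It is *positive* if all the integrands are non-negative.

**Theorem 3.** *Let 1 < p ≤ d and p ≠ 2. There is a Γ-limit F = D + G of a sequence $F_{a_k}$ with $\|a_k\|_{L^1}\le M$ such that:*

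*(a) F is not an n-point functional for any n;*

*(b) there are no positive 2-point functional H and constant C with G ≤ H ≤ CG on $C_c^\infty$.*

Finally, we drop all bounds. Call $H:L^p(\Omega)\to[0,\infty]$ *p-contractive* if H(0) = 0, H is p-homogeneous, and H(T(U)) ≤ H(U) for every 1-Lipschitz $T:\ell^p_n\to\ell^p_m$ with T(0) = 0. This is the equal-exponent case of the generalized p-contraction property of Kajino and Shimizu [9].

**Theorem 4.** *Let 1 < p ≤ d. Consider functionals $\varepsilon_kD+J_{a_k}$, set to +∞ outside W, with arbitrary $\varepsilon_k>0$ and $0\le a_k\in L^1$. Their Γ-limits in $L^p(\Omega)$ are exactly the lower semicontinuous p-contractive functionals.*

Theorem 1 represents every limit considered in [1] with p ≤ d, including those for which the usual representation fails. Theorems 2 and 3 strengthen the two halves of [1].

One point remains open. The sequence built in the proof of (iii)⇒(i) satisfies (H) but need not be bounded in $L^1$. For p ≠ 2, p ≤ d, I do not determine which functionals of Theorem 1 can be reached with $\|a_k\|_{L^1}\le M$.

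**Sources of ideas.** Lemmas 5 and 7 develop arguments of [1]. Limits of traces of finite p-networks were studied by Cao, Gu and Qiu [10]. The duality in §4 is modelled on Pietsch domination for Lipschitz maps [11]; related dualities appear in [12, 13]. The smoothing in §4 follows Bourgain and Begun [14]. The cube example in §7 is inspired by [15, 16].

## 2. Preliminaries

Let 𝒮 be the set of weakly lower semicontinuous functionals F ≥ D on W. On 𝒮, Γ-convergence is sequentially characterized, agrees with Γ-convergence in $L^p(\Omega)$, and is induced by a compact metric [17, Proposition 8.10, Theorem 10.22]. Increasing sequences in 𝒮 converge to their supremum. Standard facts on capacity are in [18]. We write $\tau_R$ for truncation at ±R, and $\rho_r$ for an even mollifier supported in the ball of radius r.

Call F ∈ 𝒮 *regular* if it has the following four properties.

1. F is convex, F(0) = 0, and $F(su)=|s|^pF(u)$ for s ≠ 0.
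2. $F(u+v)+F(u-v)\le c_p(F(u)+F(v))$, where $c_p=\max\{2,2^{p-1}\}$.
3. $F(\tau_Ru)\le F(u)$ for all R > 0.
4. $F(u)\le D(u)+C\|u\|_\infty^p$ on $C_c^\infty$, for some C.

Properties 1–3 hold for $F_a$ and pass to Γ-limits. Under (H), property 4 holds for the limit with $C=2^pM$, because $|u(x)-u(y)|\le2\|u\|_\infty\min\{1,|x-y|/\delta\}$ for small δ.

**Lemma 5.** *A regular F is the lower semicontinuous envelope of its restriction to $C_c^\infty$.*

*Proof.* By lower semicontinuity, $Y=\{F<\infty\}$ is a Banach space with norm $F^{1/p}$. Since $c_p<2^p$, property 2 shows that Y is uniformly non-square. Such spaces are reflexive [19]. Hence a sequence that is bounded in Y and converges in W converges weakly in Y.

Each bounded u ∈ W is a limit in W of uniformly bounded test functions. By property 4, u lies in the weak closure of $C_c^\infty$ in Y. By property 3, $\tau_Ru\rightharpoonup u$ in Y for all u ∈ Y. So the subspace $C_c^\infty$ is weakly dense in Y, and therefore norm dense. ∎

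**Lemma 6.** *For each r > 0 there is a Borel set S ⊂ Ω with |S| > 0, diam S ≤ r, and $|S|^{-1}\int_S|u|^p\le rD(u)$ for all u ∈ W.*

*Proof.* Choose $s_0$ and a ball $B'\subset\mathbb R^{d-1}$ with $\{s_0\}\times B'\subset\Omega$. The function $e(x')=\inf\{s>s_0:(s,x')\notin\Omega\}$ is lower semicontinuous on B′. Choose a Borel set A ⊂ B′ of positive measure such that $\inf_Ae>s_0$ and the graph of e over A has diameter at most r/2. Put
$$S=\{(s,x'):x'\in A,\ e(x')-\epsilon<s<e(x')\}.$$
Test functions vanish on the graph of e, so Hölder's inequality on segments gives $|S|^{-1}\int_S|u|^p\le\epsilon^{p-1}|A|^{-1}D(u)$. Take ε small and use density. If d = 1, omit x′. ∎

A *network* is a finite set V with weights $c_{vw}\ge0$. Its energy is $\mathcal N(f)=\sum_{v\ne w}c_{vw}|f(v)-f(w)|^p$.

**Lemma 7.** *Let p ≤ d. Take a network V, distinct points $y_v\in\Omega$, and functions $0\le b_v\in L^\infty(\Omega)$. Let $g_{v,k}$ be the uniform probability density on $B(y_v,1/k)$, and for large k put*
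$$a_k=\sum_vb_v\otimes g_{v,k}+\sum_{v\ne w}c_{vw}\,g_{v,k}\otimes g_{w,k}.$$
*Then $F_{a_k}$ Γ-converges to D + G, where*
$$G(u)=\inf_{f\in\mathbb R^V}\Big\{\sum_v\int|u-f(v)|^pb_v+\mathcal N(f)\Big\}.$$

*Proof.* $G^{1/p}$ is a continuous seminorm on $L^p(\Omega)$. Jensen's inequality with $f(v)=\int ug_{v,k}$ gives $J_{a_k}\ge G$. This proves the lower bound.

Points have zero capacity. So there are $\psi_{v,k}\in C_c^\infty$, with disjoint supports for distinct v, that equal 1 on $B(y_v,1/k)$ and tend to 0 in W. Given $u\in C_c^\infty$ and f, put $u_k=u+\sum_v\psi_{v,k}(f(v)-u)$. Then $u_k\to u$ in W, and $J_{a_k}(u_k)$ tends to the expression in braces. Density gives the upper bound on W. ∎

## 3. Theorem 1: (i) ⇒ (ii) ⇒ (iii)

Assume (i), and put G = F − D. Choose $\delta_k\to0$ so slowly that $\limsup[a_k]_{\delta_k}\le M$. Split $a_k=a_k'+a_k''$, where $a_k'=a_k1_{|x-y|>\delta_k}$. Then
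$$\limsup\|a_k'\|_{L^1}\le M,\qquad\iint|x-y|^pa_k''\to0. \tag{3.1}$$
Write $J_k'$ and $J_k''$ for the corresponding double integrals.

**Step 1: correctors.** We show that for $u\in C_c^\infty$ there are $z_k\in W$ with $|z_k|\le2\|u\|_\infty$, $|\{z_k\ne0\}|\to0$, and
$$\limsup_k\big[D(z_k)+J_k''(z_k)+J_k'(u+z_k)\big]\le G(u). \tag{3.2}$$

Take a recovery sequence $u_k$, truncated at $\|u\|_\infty$. Choose $\epsilon_k\to0$ such that the measure of $A_k=\{|u_k-u|>\epsilon_k\}$ tends to zero. Put $z_k=(u_k-u)-\tau_{\epsilon_k}(u_k-u)$.

Then $\nabla z_k=1_{A_k}\nabla(u_k-u)$, the function $z_k$ is a 1-Lipschitz function of $u_k-u$, and $|u+z_k-u_k|\le\epsilon_k$. Minkowski's inequality and (3.1) give
$$D(z_k)\le\int_{A_k}|\nabla u_k|^p+o(1),\quad J_k''(z_k)\le J_k''(u_k)+o(1),\quad J_k'(u+z_k)\le J_k'(u_k)+o(1).$$
Also $1_{\Omega\setminus A_k}\nabla u_k\rightharpoonup\nabla u$ in $L^p$, so $\liminf\int_{\Omega\setminus A_k}|\nabla u_k|^p\ge D(u)$. Together these prove (3.2).

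**Step 2: the measures.** Choose $u^i\in C_c^\infty$, i ≥ 1, with $\|u^i\|_\infty\le2^{-i-1}$, whose scalar multiples are dense in $C_c^\infty$ for the $C^1$ norm. Let $z^i_k$ be Borel representatives of their correctors. We have $G(u^i)\le M2^{-ip}$. After replacing finitely many $z_k^i$ by zero for each i, we may therefore assume
$$D(z_k^i)+J_k''(z_k^i)\le(M+1)2^{-ip}\qquad\text{for all }i,k. \tag{3.3}$$
Put $Z_k=(z_k^i)_i:\Omega\to K$. Let $\mu_k'$ be the image of $a_k'\,dx\,dy$ under $(x,y)\mapsto((x,Z_k(x)),(y,Z_k(y)))$.

On the compact space
$$Y=\{(x,z,z',\xi)\in\overline\Omega\times K\times K\times\mathbb B:\ z-z'=\|z-z'\|\,\xi\},$$
each cylinder function f defines a continuous function
$$\Delta f=\int_0^1\nabla_zf(x,z'+s(z-z'))\cdot\xi\,ds .$$
It equals $(f(x,z)-f(x,z'))/\|z-z'\|$ if z ≠ z′, and $\nabla_zf(x,z)\cdot\xi$ if z = z′.

Let ω be the rotation-invariant measure on $S^{d-1}$ with $\int|e\cdot q|^pd\omega(e)=|q|^p$ for $q\in\mathbb R^d$. Let $\vartheta_k$ be the sum of the following two measures on Y:

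* the image of $\|Z_k(x)-Z_k(y)\|^pa_k''\,dx\,dy$ under the map with values $\Big(x,Z_k(x),Z_k(y),\frac{Z_k(x)-Z_k(y)}{\|Z_k(x)-Z_k(y)\|}\Big)$;
* the image of $\|\partial_eZ_k(x)\|^p\,dx\,d\omega(e)$ under the map with values $\Big(x,Z_k(x),Z_k(x),\frac{\partial_eZ_k(x)}{\|\partial_eZ_k(x)\|}\Big)$.

By (3.3), $\vartheta_k(Y)\le M+1$. By construction,
$$\int|\Delta f|^pd\vartheta_k=\iint|f(x,Z_k(x))-f(x,Z_k(y))|^pa_k''+\int\Big|\sum_i\partial_{z_i}f(x,Z_k)\nabla z_k^i\Big|^p. \tag{3.4}$$
Pass to a subsequence along which $\mu_k'\to\mu'$ and $\vartheta_k\to\vartheta$ weakly\*, and set
$$\mathcal E(f)=\int|f(x,z)-f(y,z')|^pd\mu'+\int|\Delta f|^pd\vartheta .$$
This is a hidden Beurling–Deny form of mass at most M. To obtain μ, add to μ′ the image of $\|z-z'\|^{-p}1_{z\ne z'}\vartheta$ under $(x,z,z',\xi)\mapsto((x,z),(x,z'))$. The restriction of ϑ to {z = z′} gives σ.

**Step 3: identification.** Let f be a cylinder function with $f(\cdot,0)=v\in C_c^\infty$, and put $v_k=f(\cdot,Z_k)\in W$. The finitely many $z_k^i$ involved vanish, with their gradients, outside a set whose measure tends to zero. Hence $v_k\rightharpoonup v$, and $D(v_k)$ equals D(v) plus the last term of (3.4), up to o(1).

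Since f is Lipschitz on X, (3.1) shows that $J_k''(v_k)$ equals the first term on the right of (3.4), up to o(1). Finally, $J_k'(v_k)=\int|f(x,z)-f(y,z')|^pd\mu_k'$. Therefore $F_{a_k}(v_k)\to D(v)+\mathcal E(f)$, and so $F\le D+\operatorname{Tr}\mathcal E$ on $C_c^\infty$.

For $f(x,z)=u^i(x)+z_i$, (3.2) gives $\mathcal E(f)\le G(u^i)$. So equality holds at all multiples of each $u^i$. Both $F^{1/p}$ and $(D+\operatorname{Tr}\mathcal E)^{1/p}$ are $C^1$-continuous seminorms on $C_c^\infty$, so they coincide there. Lemma 5 now gives (ii), together with the last assertion of Theorem 1.

**(ii) ⇒ (iii).** Let T be (α,β)-admissible and let $f=(f_1,\dots,f_n)$ be a tuple of cylinder functions. Then $g(x,z)=T(x,f(x,z))$ satisfies
$$\|g(x,z)-g(y,z')\|^p\le\alpha\|f(x,z)-f(y,z')\|^p+\beta1_{x\ne y},\qquad\|\nabla_zg\cdot\xi\|^p\le\alpha\|\nabla_zf\cdot\xi\|^p .$$
Thus $\mathcal E(g)\le\alpha\mathcal E(f)+\beta M$, and $\operatorname{Tr}\mathcal E$ satisfies (C) on test functions.

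Let G be the strongly lower semicontinuous envelope of $\operatorname{Tr}\mathcal E$. The map $U\mapsto T(\cdot,U)$ is continuous from $W^n$ to $W^m$, so G satisfies (C). The functional D + G is the strong envelope of $D+\operatorname{Tr}\mathcal E$. It is convex, so it is also the weak envelope. ∎

## 4. From contraction inequalities to networks

Let I be a finite set and $\hat I=I\cup\{o\}$, where o is an extra point. Functions on I are extended by zero at o. Let $E^{1/p}$ be a seminorm on $\mathbb R^I$. We say that E *satisfies (c)* if
$$E\big(i\mapsto T_i(U(i))\big)\le\alpha E(U)+\beta M \tag{c}$$
for all α > 0, β ≥ 0, $U:I\to\mathbb R^n$, and all smooth maps $T_i:\mathbb R^n\to\mathbb R^m$ ($i\in\hat I$) with $T_o(0)=0$ and
$$\|T_i(z)-T_j(z')\|^p\le\alpha\|z-z'\|^p+\beta1_{i\ne j}. \tag{4.1}$$
Constant maps $T_i$, applied at U = 0, show that in every dimension m,
$$E(\Psi)\le M\max_{i,j\in\hat I}\|\Psi(i)-\Psi(j)\|^p\qquad(\Psi:I\to\mathbb R^m). \tag{4.2}$$

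**Proposition 8.** *Suppose E satisfies (c), and let ε > 0. There are a network $V\supset\hat I$ and a map $\pi:V\to\hat I$ fixing $\hat I$ such that*
$$\sum_{\pi v\ne\pi w}c_{vw}\le M+\varepsilon, \tag{4.3}$$
*and such that $E'(t)=\inf\{\mathcal N(f):f|_{\hat I}=t\}$ satisfies $E(t)\le E'(t)\le E(t)+\varepsilon\|t\|_\infty^p$.*

*Proof.* Fix $U=(t^1,\dots,t^n)$ with $t^l\in([-1,1]\cap\mathbb Q)^I$. It suffices to achieve (4.3) and
$$E\le E',\qquad E'(U)\le E(U)+\varepsilon. \tag{4.4}$$
Indeed, (4.4) gives $E'(t^l)\le E(t^l)+\varepsilon$ for each l. The seminorms $E^{1/p}$ and $(E')^{1/p}$ are at most $2(M+\varepsilon)^{1/p}\|t\|_\infty$, by (4.2) and by the choice $f=t\circ\pi$. So we may take the $t^l$ to be a fine net of $[-1,1]^I$ and start from a smaller ε.

Let 1/η be a large common denominator of the values of U. Put
$$\Lambda=\eta\mathbb Z^n\cap[-1,1]^n,\qquad V=\hat I\times\Lambda .$$
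Write $v=(\pi v,z_v)$, and identify $i\in\hat I$ with $(i,U(i))$.

**Claim.** For small η the following holds for all m and all α, β ≥ 0. If $f:V\to\mathbb R^m$ satisfies f(o) = 0 and
$$\|f(v)-f(w)\|^p\le\alpha\|z_v-z_w\|^p+\beta1_{\pi v\ne\pi w}\quad(v,w\in V), \tag{4.5}$$
then $E(f|_I)\le\alpha(E(U)+\varepsilon)+\beta(M+\varepsilon)$.

To prove it, we may assume α + β = 1, so that $\|f(v)\|^p\le n$. Let $q:\mathbb R^n\to\Lambda$ be a coordinatewise nearest-point map. It satisfies $\|q(z)-q(z')\|\le\|z-z'\|+n\eta$. For r > 0 put $T_i=f(i,q(\cdot))*\rho_r$, with $\rho_r$ supported in $\{\|z\|\le r\}$. Jensen's inequality gives
$$\|T_i(z)-T_j(z')\|^p\le\alpha(\|z-z'\|+n\eta)^p+\beta1_{i\ne j}. \tag{4.6}$$
The second derivatives of $T_i$ are bounded in $\ell^p_m$ by a constant $C_r$ depending only on r, n and p. Taylor's formula with step $\sqrt\eta$, together with (4.6) for i = j, gives
$$\operatorname{Lip}(T_i)\le\alpha^{1/p}+(n+C_r)\sqrt\eta .$$
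For i ≠ j we use that $(s+n\eta)^p\le(1+r)s^p+r$ for all s ≥ 0, once η is small. Thus, for $\eta\le\eta_0(r,n,p)$, the maps $T_i$ satisfy (4.1) with constants (α + r, β + r). Moreover,
$$\|T_i(U(i))-f(i)\|\le r+n\eta\le2r\qquad(i\in\hat I).$$
Subtract $T_o(0)$ from every $T_i$. By (c), (4.2) and the triangle inequality,
$$E(f|_I)^{1/p}\le\big((\alpha+r)E(U)+(\beta+r)M\big)^{1/p}+8rM^{1/p}.$$
For small r, chosen independently of m, f, α and β, this gives $E(f|_I)\le\alpha E(U)+\beta M+\varepsilon$. The claim follows.

Now let 𝒞 be the compact convex set of weights c ≥ 0 that satisfy (4.3) and
$$\sum_{v\ne w}c_{vw}\|z_v-z_w\|^p\le E(U)+\varepsilon. \tag{4.7}$$
Let f be vector-valued with f(o) = 0. By linear programming duality, $\max_{c\in\mathcal C}\mathcal N_c(f)$ is the minimum of $\alpha(E(U)+\varepsilon)+\beta(M+\varepsilon)$ over α, β ≥ 0 satisfying (4.5). The claim therefore gives $\max_{c\in\mathcal C}\mathcal N_c(f)\ge E(f|_I)$.

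Given scalar functions $f_1,\dots,f_m$ vanishing at o, apply this to $(\theta_l^{1/p}f_l)_l$ for each probability vector θ. The minimax theorem yields c ∈ 𝒞 with $\mathcal N_c(f_l)\ge E(f_l|_I)$ for every l. By compactness of 𝒞, one c works for all scalar f vanishing at o. Thus E ≤ E′. Testing with the coordinates of $v\mapsto z_v$ and using (4.7) gives the second part of (4.4). ∎

## 5. Theorem 1: (iii) ⇒ (i)

**Step 1: a dominating measure.** Linear maps T(z) in (C) show that G is p-homogeneous and has property 2 of §2. For convexity, apply the contraction $z\mapsto s^{1-1/p}z_1+(1-s)^{1-1/p}z_2$ to $(s^{1/p}u,(1-s)^{1/p}v)$. Hence G is weakly lower semicontinuous. Mollifications of $\tau_R$ then give property 3.

Taking T(x,z) = Ψ(x) and U = 0 gives
$$G(\Psi)\le2^pM\max_x\|\Psi(x)\|^p\qquad\text{for all }m\text{ and }\Psi\in(C_c^\infty)^m .$$
In particular F is regular. The functions $x\mapsto G(\Psi)-2^pM\|\Psi(x)\|^p$ form a convex cone in $C(\overline\Omega)$ that contains no strictly positive function. By Hahn–Banach, some probability measure is non-positive on this cone. So there is a finite measure λ on Ω with
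$$G(v)\le\int|v|^pd\lambda\qquad(v\in C_c^\infty).$$
Consequently, the restriction of $G^{1/p}$ to $C_c^\infty$ extends to a 1-Lipschitz seminorm $\hat G^{1/p}$ on $L^p(\lambda)$.

**Step 2: discretization.** For h > 0 choose a grid of half-open cubes of side h such that the union $\Sigma_h$ of their faces satisfies
$$\int\big(\operatorname{dist}(x,\Sigma_h)/h\big)^{-1/2}d\lambda\le C_d\,\lambda(\Omega).$$
Such a grid exists by averaging over translations. Then
$$\lambda\{\operatorname{dist}(\cdot,\Sigma_h)\le\gamma h\}\le C\gamma^{1/2}\qquad\text{for all }\gamma,h>0. \tag{5.1}$$
Let $Q_i$, i ∈ I, be the non-empty intersections of the cubes with Ω, and pick $x_i\in Q_i$. For $t\in\mathbb R^I$ put
$$s_t=\sum_it(i)1_{Q_i},\qquad E_h(t)=\hat G(s_t).$$
By uniform convergence,
$$E_h\big((u(x_i))_i\big)\to G(u)\quad\text{as }h\to0,\qquad u\in C_c^\infty. \tag{5.2}$$

We check that $E_h$ satisfies (c). Take $\phi_i\in C_c^\infty(\operatorname{int}Q_i)$ with $0\le\phi_i\le1$, and put $\phi_o=1-\sum_{i\in I}\phi_i$. Given maps $T_i$ as in (c), set
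$$T(x,z)=\sum_{i\in\hat I}\phi_i(x)T_i(z).$$
This map is Lipschitz because the differences $T_i-T_o$ are bounded, and it is (α,β)-admissible by convexity of $\|\cdot\|^p$. Apply (C) to $\sum_i\phi_iU(i)$ and let $\phi_i\to1$ in $\operatorname{int}Q_i$. Since $\lambda(\Sigma_h)=0$, we obtain (c).

Apply Proposition 8 to $E_h$ with ε = h, obtaining a network with trace $E_h'$. For κ > 0 define
$$P_h(u,t)=\kappa h^{-p}\int_\Omega|u-s_t|^p,\qquad\Phi_{h,\kappa}(u)=D(u)+\inf_t\{P_h(u,t)+E_h'(t)\}.$$
The infimum is continuous in $u\in L^p(\Omega)$, so $\Phi_{h,\kappa}\in\mathcal S$.

**Step 3: realization.** Fix δ, ε > 0, and let 𝒵 be the closure in 𝒮 of $\{F_a:[a]_\delta<M+\varepsilon\}$. We show that
$$\Phi_{h,\kappa}\in\mathcal Z\qquad\text{if }\ h+\kappa d^{p/2}|\Omega|\delta^{-p}<\varepsilon. \tag{5.3}$$
For 0 < r < 1, let S be given by Lemma 6 with parameter r². Apply Lemma 7 to our network, with
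$$b_i=\kappa h^{-p}1_{Q_i}\ \ (i\in I),\qquad b_o=\frac{1_S}{r|S|},\qquad b_v=0\ \text{ otherwise.}$$
For i ∈ I, place the points $y_v$ with πv = i in $Q_i$, within distance r of each other. Place those with πv = o in S. The kernels of Lemma 7 then satisfy
$$\limsup_k[a_k]_\delta\le M+h+\delta^{-p}\Big(\kappa d^{p/2}|\Omega|+r^{p-1}+r^p\sum c_{vw}\Big).$$
So for small r the set 𝒵 contains $\Phi^r(u)=D(u)+\inf_fA_r(u,f)$, where
$$A_r(u,f)=P_h(u,f|_I)+\mathcal N(f)+\frac1{r|S|}\int_S|u-f(o)|^p .$$

Restricting to f(o) = 0 gives $\Phi^r\le\Phi_{h,\kappa}+rD$. Conversely, every f satisfies
$$|f(o)|\le(rA_r(u,f))^{1/p}+(r^2D(u))^{1/p}.$$
Subtracting f(o) from f leaves 𝒩 unchanged and changes $P_h^{1/p}$ by at most $C_{h,\kappa}|f(o)|$. Therefore $\Phi^r=(1+o(1))\Phi_{h,\kappa}$ as r → 0, uniformly on W. This proves (5.3).

**Step 4: passage to the limit.** Fix a small κ, and let $\Phi_\kappa\in\mathcal Z$ be the Γ-limit of $\Phi_{h,\kappa}$ along some sequence h → 0. The choice $t(i)=u(x_i)$ and (5.2) give
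$$\Phi_\kappa(u)\le F(u)+\kappa d^{p/2}|\Omega|\,\|\nabla u\|_\infty^p\qquad(u\in C_c^\infty). \tag{5.4}$$

We claim that $\Phi_\kappa\ge F$. It suffices to show that if $u_h\rightharpoonup u$ and $P_h(u_h,t_h)$ is bounded, then $G(u)\le\liminf E_h'(t_h)$. Truncating $u_h$ and $t_h$ increases neither $P_h$ nor $E_h'$, and $G(u)\le\liminf_{R\to\infty}G(\tau_Ru)$. So we may assume that u, $u_h$ and $t_h$ are bounded by R.

Fix γ > 0, and put $s_h=s_{t_h}$ and $v_h=s_h*\rho_{\gamma h}$. Since $\|s_h-u_h\|_{L^p}\le Ch$, we have $v_h\to u$ in $L^p(\mathbb R^d)$ and
$$\|\nabla v_h\|_{L^p}\le\|\nabla u_h\|_{L^p}+C(\gamma h)^{-1}\|s_h-u_h\|_{L^p}\le C_\gamma .$$
Take $\theta\in C_c^\infty$ with 0 ≤ θ ≤ 1. Take also $\varphi_h\in C_c^\infty$ with $|\varphi_h|\le R$ and $\varphi_h\to u$ in W. Then
$$w_h=\theta v_h+(1-\theta)\varphi_h\in C_c^\infty$$
converges weakly to u in W. For small h, we have $w_h=s_h$ wherever θ = 1 and $\operatorname{dist}(\cdot,\Sigma_h)>\gamma h$. Since $\hat G(s_h)\le E_h'(t_h)$, (5.1) gives
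$$G(u)^{1/p}\le\liminf G(w_h)^{1/p}\le\liminf E_h'(t_h)^{1/p}+2R\big(\lambda\{\theta\ne1\}+C\gamma^{1/2}\big)^{1/p}.$$
The last term can be made arbitrarily small, which proves the claim.

Let Φ ∈ 𝒵 be a cluster point of $\Phi_\kappa$ as κ → 0. Then Φ ≥ F, and Φ ≤ F on $C_c^\infty$ by (5.4). Lemma 5 gives Φ = F. Thus F ∈ 𝒵 for all δ and ε.

Finally, choose $a_k$ with $[a_k]_{1/k}<M+1/k$ and with $F_{a_k}$ within distance 1/k of F. Since $[a]_\delta$ is non-increasing in δ, (H) holds. Theorem 1 is proved. ∎

## 6. Proofs of Theorems 2 and 4

### Theorem 2

The implication (a)⇒(b) is clear. For measures as in (c), the non-local part of (1.1) is convex. It is lower semicontinuous by Fatou's lemma, since convergent sequences in W have quasi-everywhere convergent subsequences. So the functional (1.1) is regular.

**(b) ⇒ (c).** Put G = F − D. We first find a measure $\bar\mu$ on $\overline\Omega\times\overline\Omega$, of mass at most M, such that
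$$G(u)=\bar J(u):=\int|u(x)-u(y)|^pd\bar\mu\qquad(u\in C_c^\infty). \tag{6.1}$$

If p > d, let $\bar\mu$ be a weak\* cluster point of the kernels $a_k'$ in (3.1). Weak convergence in W implies uniform convergence, which gives $G\ge\bar J$. Constant sequences and (3.1) give $G\le\bar J$.

Now let p = 2 ≤ d. By Theorem 1, G satisfies (C), so the forms $E_h$ of §5 are defined. They are quadratic, because Γ-limits of non-negative quadratic forms are quadratic [17, Theorem 11.10]. Thus we can write
$$E_h(t)=\sum_{\{i,j\}\subset\hat I}c_{ij}(t(i)-t(j))^2,$$
and we use this formula for all $t\in\mathbb R^{\hat I}$. By (c) and approximation, composition with a 1-Lipschitz function does not increase $E_h$. Comparing $e_i-e_j$ with its absolute value gives $c_{ij}\ge0$.

Apply (4.2) to $\Psi(i)=e_i-e_o\in\mathbb R^{\hat I}$. All squared distances $\|\Psi(i)-\Psi(j)\|^2$ with i ≠ j equal 2, so
$$\sum_{\{i,j\}}c_{ij}\le M.$$
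Fix $x_o\in\partial\Omega$. By (5.2), any weak\* cluster point of $\sum c_{ij}\delta_{(x_i,x_j)}$ as h → 0 satisfies (6.1).

In both cases, symmetrize $\bar\mu$ and delete its part on the diagonal. Put $\mu=\bar\mu|_{\Omega\times\Omega}$ and $\nu(A)=2\bar\mu(A\times\partial\Omega)$. Then $\mu(\Omega\times\Omega)+\nu(\Omega)\le M$.

Let A ⊂ Ω be compact and of zero capacity. Choose $\psi_j\in C_c^\infty$ with $0\le\psi_j\le1$, $\psi_j\to1_A$ pointwise, and $\psi_j\to0$ in W. Lower semicontinuity gives
$$\bar J(\psi_l)\le\liminf_j\bar J(\psi_l-\psi_j)=\bar J(\psi_l-1_A).$$
Letting l → ∞ yields $\bar J(1_A)=0$, so $\bar\mu(A\times(\overline\Omega\setminus A))=0$. Apply this to the intersections of A with closed rational balls. Since the diagonal is null, we get $\bar\mu(A\times\overline\Omega)=0$. Inner regularity extends this to Borel sets of zero capacity.

Now F and the functional (1.1) are both regular and agree on $C_c^\infty$. By Lemma 5 they agree on W.

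**(c) ⇒ (a).** The class in (a) is the closure of $\{F_a:\|a\|_{L^1}\le M\}$, so it is closed under increasing limits. We may therefore assume that μ and ν are carried by A×A and A, with A ⊂ Ω compact. Take $S_k$ from Lemma 6 with r = 1/k, and for large k put
$$a_k=\mu*(\rho_{1/k}\otimes\rho_{1/k})+(\nu*\rho_{1/k})\otimes\frac{1_{S_k}}{|S_k|}.$$
Then $\|a_k\|_{L^1}\le M$, and $F_{a_k}\to F$ pointwise on $C_c^\infty$. Lemma 5 gives the Γ-upper bound.

Let $u_k\rightharpoonup u$. The averages $\bar u_k$ of $u_k$ over $S_k$ tend to zero. Choose $\theta\in C_c^\infty$ equal to 1 on A. Then $v_k=\theta(u_k*\rho_{1/k}-\bar u_k)$ converges weakly to θu. With G = F − D, Jensen's inequality gives $J_{a_k}(u_k)\ge G(v_k)$. Hence $\liminf J_{a_k}(u_k)\ge G(\theta u)=G(u)$, which gives the lower bound. ∎

### Theorem 4

The functionals $J_a$ and $D(u)=\iint|\partial_eu|^p\,dx\,d\omega(e)$ are p-contractive. This property passes to sums and to Γ-limits in $L^p$.

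Conversely, let H be lower semicontinuous and p-contractive. It is convex, as in Step 1 of §5. The functionals
$$H_j(u)=\inf_v\{H(v)+j\|u-v\|_{L^p}^p\}$$
are convex, continuous on $L^p$, and increase to H. Let T be (α,β)-admissible, and put $T_0=T(x_0,\cdot)$ for some $x_0\notin\Omega$. Then $T_0(0)=0$, and for every $\Psi\in L^p(\Omega)^n$,
$$H_j(T(\cdot,U))\le H(T_0(\Psi))+j\int_\Omega\|T(x,U)-T_0(\Psi)\|^p\le\alpha\Big(H(\Psi)+j\int_\Omega\|U-\Psi\|^p\Big)+\beta j|\Omega| .$$
So $\varepsilon^{-1}H_j$ satisfies (C) with $M=j|\Omega|/\varepsilon$. By Theorem 1, $\varepsilon D+H_j$ is a Γ-limit of functionals $\varepsilon D+J_{a_k}$. By equicoercivity it is also their Mosco limit in $L^p$.

The monotone limits $\varepsilon D+H_j\to H_j$ (ε ↓ 0) and $H_j\to H$ (j → ∞) are Mosco limits too. Mosco convergence of proper lower semicontinuous convex functionals on a separable reflexive space is metrizable [20, §3.5], and it implies Γ-convergence. A diagonal sequence completes the proof. ∎

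## 7. Proof of Theorem 3

**Construction.** We use two families of finite-dimensional forms. The first is
$$E^\star_N(t)=\min_s\frac1N\sum_{i=1}^N|t(i)-s|^p,\qquad t\in\mathbb R^N.$$
For the second, give $\{\pm1\}^m$ the uniform probability measure. Put $\partial_lf(x)=(f(x)-f(x^{(l)}))/2$, where $x^{(l)}$ is x with coordinate l reversed. For $t:\{\pm1\}^m\to\mathbb R$ let
$$E^\square_m(t)=\min_f\Big\{\|t-f\|_{L^p}^p+\gamma_m\sum_{l=1}^m\|\partial_lf\|_{L^p}^p\Big\},\qquad\gamma_m=\min\{1,m^{p/2-1}\}.$$

Enumerate all these forms as $E^1,E^2,\dots$. Each has the shape
$$\min_f\Big\{\sum_iw_i|t(i)-f(v_i)|^p+\mathcal N(f)\Big\}$$
for some network, some vertices $v_i$, and weights $w_i>0$. Choose functions $\phi_{j,i}\in C_c^\infty$ with pairwise disjoint supports, each equal to 1 on a ball $B_{j,i}$. Define $G^j(u)$ by replacing $|t(i)-f(v_i)|^p$ in $E^j$ with the average of $|u-f(v_i)|^p$ over $B_{j,i}$.

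Choose $\omega_j>0$ so that the total of all the weights in $G=\sum_j\omega_jG^j$ is at most M. Apply Lemma 7 to the partial sums and pass to the increasing limit. This shows that F = D + G is a Γ-limit with $\|a_k\|_{L^1}\le M$.

For $u_t=\sum_it(i)\phi_{j,i}$ we have $G(u_t)=\omega_jE^j(t)$. At each point, $(u_t,\nabla u_t)$ depends on at most one t(i). Splitting the domain of integration shows that an n-point functional, evaluated at $u_t$, is a sum of functions of at most n of the variables t(i). These functions are non-negative if the functional is positive.

**Proof of (a).** Suppose F is an n-point functional. Then so is G. Hence the mixed differences of $E^\star_N$ in any n + 1 distinct variables vanish. As computed in [1], $E^\star_N(1_A)=\Theta(|A|/N)$, where
$$\Theta(s)=s(1-s)\big(s^r+(1-s)^r\big)^{-1/r},\qquad r=\frac1{p-1}.$$
So the differences of order n + 1 of Θ vanish on each grid {0, 1/N, …, 1}. Using the nested dyadic grids and continuity, Θ is a polynomial.

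Write Θ = s(1−s)P with P a polynomial. Then P(0) = 1 and $s^r=P^{-r}-(1-s)^r$. So $s^r$ is smooth up to s = 0, which makes r an integer. The polynomial identity $P^r\cdot(s^r+(1-s)^r)=1$ now forces $s^r+(1-s)^r$ to be constant. Evaluating at 0 and 1/2 gives r = 1. This contradicts p ≠ 2.

**Proof of (b).** Suppose H and C exist. Then for every m there are functions $h_{xy}\ge0$ with
$$E^\square_m(t)\le\sum_{x\ne y}h_{xy}(t(x),t(y))\le CE^\square_m(t). \tag{7.1}$$
Taking t constant off x shows that $h_{xy}(s,s')\le C|s-s'|^p$.

For an invertible affine map g of ℝ, we have $E_m^\square(g\circ t)=|g'|^pE_m^\square(t)$. The affine group is solvable, so as a discrete group it has a right-invariant mean. Apply this mean to the bounded function $g\mapsto|g'|^{-p}h_{xy}(gs,gs')$. The resulting functions $\bar h_{xy}\ge0$ still satisfy (7.1), and $\bar h_{xy}(gs,gs')=|g'|^p\bar h_{xy}(s,s')$. So they are multiples of $|s-s'|^p$. We obtain $c_{xy}\ge0$ with
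$$E^\square_m(t)\le Q(t):=\sum_{x\ne y}c_{xy}\Big|\frac{t(x)-t(y)}2\Big|^p\le CE^\square_m(t).$$

Let ϱ be the Hamming distance and put $A_s=\sum_{x\ne y} c_{xy}\varrho(x,y)^s$. Let $\chi_l(x)=x_l$, and let $L=\sum_l\epsilon_l\chi_l$ with independent uniform signs $\epsilon_l$. We use four facts.

* $A_0\le2C$. To see this, average Q over all ±1-valued t, for which $E_m^\square(t)\le1$.
* $A_1=\sum_lQ(\chi_l)$.
* By Jensen's inequality, $\mathbb E\,Q(L)\ge A_{p/2}$ if p > 2, and $\mathbb E\,Q(L)\le A_{p/2}$ if p < 2.
* $|\langle f,\chi_l\rangle|=|\langle\partial_lf,\chi_l\rangle|\le\|\partial_lf\|_{L^p}$ for every f.

*Case p > 2.* The last fact gives $E_m^\square(\chi_l)\ge\min_s(|1-s|^p+|s|^p)=2^{1-p}$. The choice f = L gives $E_m^\square(L)\le m$. By Hölder's inequality,
$$2^{1-p}m\le A_1\le A_0^{1-2/p}A_{p/2}^{2/p}\le2C\,m^{2/p}.$$
This is false for large m.

*Case p < 2.* The choice $f=\chi_l$ gives $E_m^\square(\chi_l)\le\gamma_m$, so $A_1\le Cm^{p/2}$. Given f, put $s=\langle f,L\rangle/m$. The last fact and convexity give $\sum_l\|\partial_lf\|_{L^p}^p\ge m|s|^p$. By the Hölder and Khintchine inequalities,
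$$m|1-s|=|\langle L-f,L\rangle|\le K_p\sqrt m\,\|L-f\|_{L^p}.$$
Hence $E_m^\square(L)\ge c\,m^{p/2}$, where $c=\min_s(K_p^{-p}|1-s|^p+|s|^p)>0$. Therefore
$$c\,m^{p/2}\le A_{p/2}\le A_0^{1-p/2}A_1^{p/2}\le2C\,m^{p^2/4}.$$
This is again false for large m. ∎
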